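\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GI}{\mathcal{G}_I}

\begin{document}

\title{Capacity Regions and a Dichotomy for Z-interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Goldsmith proved that the Han/Kobayashi region is the capacity region of a discrete Z-interference channel if the interfered link has two properties: its conditional output entropy does not depend on the transmitted codeword, and one input distribution maximizes its output entropy against every interference. We extend their upper bound to all Z-interference channels and obtain the capacity region of two larger classes, one of which contains channels with neither property. We then determine exactly how far the second property can be weakened. Fix a link $V(y|s,x)$ that has the first property, or is a direct sum of links that have it, and consider all channels obtained by feeding arbitrary interference $S$ to parallel copies of $V$. The Han/Kobayashi region is the capacity region of all these channels if and only if one of the two inequalities $I(X;Y)\le I(X;Y|S)\le I(S,X;Y)$, with each term maximized over $p(x)$, is an identity in $p(s)$. Otherwise it misses the sum capacity by an unbounded amount. A version of the necessity part holds for every link.
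\end{abstract}

\section{Introduction}
In an interference channel, two transmitters send independent messages to their own receivers over a shared medium. The capacity region is known under strong interference \cite{CE}, for injective deterministic channels \cite{EC}, for some degraded channels \cite{Benzel,LU}, and for the further classes of \cite{CM,GNZ}. In these cases it equals the region of Han and Kobayashi \cite{HK,CMGE}, which is obtained by superposition encoding and partial decoding of the interference. Upper bounds have come from genie-aided receivers \cite{EC,TT} and, more recently, from auxiliary receivers \cite{GN,GNZ}.

In a Z-interference channel only one receiver is disturbed. Even here the Han/Kobayashi region can be too small. Nair, Xia and Yazdanpanah \cite{NXY} found channels on which coding over pairs of symbols increases a weighted sum rate. Moreover, a theorem of Peng, as reported in \cite[Section 1]{Wyd}, rules out an algorithm that approximates the sum capacity of every Z-interference channel to within one bit. A computable characterization must therefore assume some structure, and it is natural to ask which structure makes the Han/Kobayashi scheme optimal.

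Liu and Goldsmith \cite{LG} gave two sufficient conditions, which concern the interfered link alone. Under the first they derived an upper bound by a technique of K\"orner and Marton \cite{KM}. Under both they showed that the bound is tight. Their model example is a modulo adder whose interfering input is an arbitrary noisy function of the other transmitter's symbol.

In this paper, we first remove their first condition from the upper bound (Theorem \ref{thm:outer}). The main new step is to place information about the future symbols of the interfered transmitter in the time-sharing variable. This gives the capacity region of two classes in which the interfered transmitter can choose how the interference reaches its receiver (Theorem \ref{thm:cap}). Both contain the class of \cite{LG}, and one also contains the one-sided channels of \cite{EC}.

We next ask whether the second condition is needed. It is: we give an explicit channel that satisfies the first condition and has a rectangular capacity region whose corner the Han/Kobayashi scheme does not reach (Theorem \ref{thm:ex}). We then show that this example can be reproduced on parallel copies of any link, unless the link satisfies one of two single-letter identities (Theorem \ref{thm:nec}). Together these results give our main result, a necessary and sufficient condition for optimality (Theorem \ref{thm:main}). The cited capacity results give sufficient conditions, and the cited counterexamples concern specially chosen channels. We know of no earlier characterization of this kind. We do not claim that Theorems \ref{thm:outer} and \ref{thm:cap} subsume the results of \cite{GN,GNZ}.

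Section \ref{sec:model} gives the model and the conditions. Sections \ref{sec:outer} and \ref{sec:inner} state the upper and lower bounds, and Section \ref{sec:cap} matches them. Section \ref{sec:dich} contains the characterization, and Section \ref{sec:concl} concludes. The longer proofs are in the Appendix.

\section{System Model}\label{sec:model}
All alphabets are finite and logarithms are to base 2. A Z-interference channel is a pair of memoryless channels $V_1(y_1|x_1)$ and $V_2(y_2|x_1,x_2)$. Transmitter $j$ sends a uniform message to Receiver $j$, the messages are independent, and the average error probability must tend to zero. The capacity region $\mathcal C$ is the closure of the set of achievable rate pairs. We take the two outputs to be conditionally independent given the inputs, which does not affect $\mathcal C$. We write $r$ for the input distribution of the interfered transmitter, and $I_r$ for a mutual information computed with it.

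Let $\tau=\max_{p(x_1)r(x_2)}H(Y_2)$. The conditions of \cite{LG} are the following.

\medskip\noindent{\bf Condition 1}: For all $n$ and $p(x_1^n)$, the entropy $H(Y_2^n|X_2^n=x_2^n)$ takes the same value at every $x_2^n$.

\medskip\noindent{\bf Condition 2}: Some $r^*(x_2)$ gives $H(Y_2)=\tau$ for every $p(x_1)$.

\medskip
Call $x_2$ and $x_2'$ \emph{equivalent} if $I(X_1;Y_2|X_2=x_2)=I(X_1;Y_2|X_2=x_2')$ for every $p(x_1)$. A \emph{labeling} is a map $b$ on $\mathcal X_2$ such that letters with the same label are equivalent. It is \emph{visible} if $b(X_2)$ is a fixed function of $Y_2$, whatever the inputs. A map $d$ on $\mathcal X_1$ is \emph{recoverable} if $d(X_1)$ is a fixed function of $(X_2,Y_2)$, whatever the inputs. We write $B=b(X_2)$ and $D=d(X_1)$. The identity is always a labeling, and a constant is always recoverable.

\medskip\noindent{\bf Condition 3}: There is a visible labeling.

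\medskip
Condition 1 implies Condition 3 with $b$ constant. Indeed, applying it to point masses shows that $H(Y_2|X_1=x_1,X_2=x_2)$ does not depend on $x_2$, so all letters are equivalent. Condition 3 also allows Transmitter 2 to choose among several such links with disjoint output alphabets, that is, it allows direct sums. Our two capacity classes are as follows.

\medskip\noindent{\bf Condition 4}: There are a visible labeling $b$ and a recoverable map $d$ with the following property. For every $p(x_1)$ and $r(x_2)$, some $r'(x_2)$ gives $B$ the same distribution as $r$ does and satisfies
\begin{gather}
I_{r'}(X_1;Y_2|D)=0,\label{c4a}\\
I_{r'}(X_1,X_2;Y_2)\ge I_r(X_1,X_2;Y_2),\qquad I_{r'}(X_1,X_2;Y_2|D)\ge I_r(X_1,X_2;Y_2|D).\label{c4b}
\end{gather}

\noindent{\bf Condition 5}: $\mathcal X_2$ can be partitioned so that the restriction of $V_2$ to each part satisfies Conditions 1 and 2, with the value of $\tau$ of the whole channel.

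\medskip
The following examples relate these conditions to earlier work. In each of them $V_1$ is arbitrary, and $\oplus$ denotes addition modulo $g$.
\begin{enumerate}
\item The channels of \cite{LG}, which satisfy Conditions 1 and 2, satisfy Condition 4 with $b,d$ constant and $r'=r^*$. They also satisfy Condition 5 with a single part.

\item In the one-sided channels of \cite{EC}, $Y_2$ is a function of $(X_2,D)$ that is injective in $D$. Condition 4 holds with $b$ constant and $r'=r$.

\item Let $X_2=(B,A,A')$, let $S$ be drawn from an arbitrary $p(s|x_1,b)$, and let
\begin{align}
Y_2=(B,\ A\oplus S,\ A'+D),\label{exvis}
\end{align}
where the last sum is over the integers. Condition 4 holds: obtain $r'$ by making $A$ uniform and independent of $(B,A')$. In general Conditions 1 and 2 both fail.

\item Let $X_2=(B,A)$ and $Y_2=A\oplus S$, with $S$ as in the previous example. The receiver is now not shown $B$. Condition 5 holds, and in general Condition 1 fails.
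\end{enumerate}

\section{A Capacity Region Upper Bound}\label{sec:outer}
We begin by noting that equivalence extends from letters to words.

\begin{lemma}\label{lem:words}
For every labeling and every $p(x_1^n)$, the quantity $I(X_1^n;Y_2^n|X_2^n=x_2^n)$ depends on $x_2^n$ only through its sequence of labels.
\end{lemma}
\begin{proof}
It suffices to change one letter $x_{2i}$. Let $O$ denote the outputs at the other positions. The quantity equals $I(X_1^n;O)+I(X_{1i};Y_{2i}|O)$. The first term does not involve $x_{2i}$. The second is an average of single-letter mutual informations, each unchanged when $x_{2i}$ is replaced by an equivalent letter.
\end{proof}
In particular, Condition 1 only has to be checked for $n=1$.

\begin{theorem}\label{thm:outer}
For any Z-interference channel and any recoverable $d$, the region $\mathcal C$ lies in the closure of the set of pairs satisfying
\begin{align}
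R_1&\le I(X_1;Y_1|U,Q)+\min\{I(U;Y_1|Q),\,I(U;Y_2|X_2,Q)\},\label{o1}\\
R_2&\le I(U,Q,X_2;Y_2|D,Q_0),\label{o2}\\
R_1+R_2&\le I(X_1;Y_1|U,Q)+I(U,Q,X_2;Y_2|Q_0)\label{o3}
\end{align}
for some $p(q)p(u,x_1|q)r(x_2|q)$. Here $D$ is a function of $U$, and $Q_0$ is a function of $Q$ given which $X_1$ and $X_2$ are independent. Under Condition 3 one may take $Q_0=Q$.
\end{theorem}
The proof is in Section \ref{app:outer}. With $Q_0=Q$ and $d$ constant, this is the bound of \cite[Theorems 1 and 4]{LG}, which therefore holds under Condition 3. A nonconstant $d$ can make it strictly tighter. For binary inputs with $Y_1=X_1$ and the integer sum $Y_2=X_1+X_2$, the bound of \cite{LG} admits $R_2=3/2$, whereas (\ref{o2}) with $D=X_1$ gives $R_2\le1$.

\section{Achievable Rates}\label{sec:inner}
We use the one-sided form of the Han/Kobayashi region given in \cite{LG}. Let $\GI$ be the closure of the set of nonnegative pairs satisfying
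\begin{align}
R_1&\le I(X_1;Y_1|U,Q)+\min\{I(U;Y_1|Q),\,I(U;Y_2|X_2,Q)\},\label{i1}\\
R_2&\le I(X_2;Y_2|U,Q),\label{i2}\\
R_1+R_2&\le I(X_1;Y_1|U,Q)+I(U,X_2;Y_2|Q)\label{i3}
\end{align}
for some $p(q)p(u,x_1|q)r(x_2|q)$.

\begin{theorem}[\cite{HK,CMGE}]\label{thm:hk}
For every Z-interference channel, $\GI\subseteq\mathcal C$.
\end{theorem}
In particular, for every $p(u,x_1)r(x_2)$, the region $\mathcal C$ contains the pair
\begin{align}
\big(I(X_1;Y_1|U)+\min\{I(U;Y_1),I(U;Y_2)\},\ I(X_2;Y_2|U)\big).\label{pair}
\end{align}
The same holds for blocks of two channel uses, after division by two.

Define the \emph{sum-rate gap} of a channel as $\max_{\mathcal C}(R_1+R_2)-\max_{\GI}(R_1+R_2)$. Our upper estimates of $\GI$ use only (\ref{i2}), (\ref{i3}) and $R_1\le I(X_1;Y_1|Q)$. These also follow from the two-sided description in \cite{CMGE}, so splitting the second message as well would not affect those estimates.

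\section{Capacity Regions of Two Classes}\label{sec:cap}
\begin{theorem}\label{thm:cap}
If $V_2$ satisfies Condition 4 or Condition 5, then $\mathcal C=\GI$ for every $V_1$.
\end{theorem}
\begin{proof}
Take a distribution from Theorem \ref{thm:outer}. We replace $r(x_2|q)$ by some $r'(x_2|q)$ with the same distribution of labels. This preserves $I(X_1;Y_2|X_2,Q)$ and $\lambda=I(X_1;Y_2|U,X_2,Q)$. It therefore preserves their difference $I(U;Y_2|X_2,Q)$, and hence (\ref{o1}).

Under Condition 4, take $Q_0=Q$ and choose $r'$ from the condition for each $q$. By (\ref{c4b}), neither of
\begin{align*}
I(U,X_2;Y_2|Q)&=I(X_1,X_2;Y_2|Q)-\lambda,\\
I(U,X_2;Y_2|D,Q)&=I(X_1,X_2;Y_2|D,Q)-\lambda
\end{align*}
decreases. By (\ref{c4a}), $I_{r'}(U;Y_2|D,Q)=0$. Since $D$ is a function of $U$, the second quantity becomes $I_{r'}(X_2;Y_2|U,Q)$. Thus (\ref{i1})--(\ref{i3}) hold under $r'$.

Under Condition 5, label each letter by its part and take $d$ constant. Let $r_b^*$ be the distribution that Condition 2 supplies for part $b$, and put $r'(\cdot|q)=\sum_b \Pr[B=b|Q=q]\,r_b^*$. By concavity of entropy, $H(Y_2|X_1,Q)\ge\tau$ under $r'$. Hence $H(Y_2|U,Q)=H(Y_2|Q)=\tau$ under $r'$. By Condition 1 within each part, $H(Y_2|U,Q,X_2)$ is unchanged. Under $r$ we have $H(Y_2|Q_0)\le\tau$. Therefore
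\[
I_r(U,Q,X_2;Y_2|Q_0)\le\tau-H(Y_2|U,Q,X_2)=I_{r'}(X_2;Y_2|U,Q)=I_{r'}(U,X_2;Y_2|Q),
\]
and (\ref{i1})--(\ref{i3}) hold again.
\end{proof}

In Example 3 the receiver sees the whole choice that Transmitter 2 makes about the interference, and in Example 4 it is shown none of it. The theorem does not extend to the case in between.

\begin{proposition}\label{prop:mixed}
There are channels with $X_2=(B,B',A)$ and $Y_2=(B,A+S)$, where the sum is in a finite field and $S$ is a function of $(X_1,B,B')$, whose sum-rate gap is arbitrarily large.
\end{proposition}
The proof is in Section \ref{app:mixed}.

\section{A Necessary and Sufficient Condition for Optimality}\label{sec:dich}
We first show that Condition 1 alone is not enough. Let $\F$ be the field with $2^k$ elements. Let $X_2\in\F$ and $X_1=(\xi,\xi')$, where $\xi=(\xi_1,\xi_2,\xi_3)\in\F^3$ and $\xi'\in\F$. The channel makes three independent random choices.
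\begin{itemize}
\item $Y_1=\xi$ with probability $4/5$, and $Y_1$ is an erasure otherwise.
\item $K'=\xi'$ with probability $19/50$, and $K'$ is an erasure otherwise.
\item A direction $v$ is drawn uniformly from
\[
v_0=(1,0,0),\quad v_1=(0,0,1),\quad v_2=(1,0,1),\quad v_3=(0,1,1),\quad v_4=(1,1,1).
\]
\end{itemize}
Let $\Lambda$ be the line $\xi+\F v$, and put $K=(\Lambda,K')$. Put $Z=\xi_1$ if $v=v_0$, and $Z=0$ otherwise. Finally, let
\begin{align}
Y_2=(K,\ X_2+Z).\label{example}
\end{align}
For every $x_2^n$ the output is a bijective image of $(K^n,Z^n)$, so Condition 1 holds.

\begin{theorem}\label{thm:ex}
The capacity region of this channel is the rectangle $[0,12k/5]\times[0,k]$. Its sum-rate gap is at least $31k/5000$.
\end{theorem}
The proof is in Section \ref{app:ex}. As in \cite{NXY} and in the broadcast example of \cite{NY}, the gain comes from a form of repetition over two channel uses.

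We now show that this failure is not tied to the particular form of (\ref{example}). A \emph{link} is a channel $V(y|s,x)$ with signal $x$ and interference $s$. Conditions 1--5 apply to it with $(S,X,Y)$ in place of $(X_1,X_2,Y_2)$. A Z-interference channel is \emph{built on} $V$ if, for some $m\ge1$, it has $X_2=X^m$, $Y_2=Y^m$ and
\begin{align}
V_2(y^m|x_1,x^m)=\sum_{s^m}P(s^m|x_1)\prod_{j=1}^mV(y_{(j)}|s_{(j)},x_{(j)}).\label{built}
\end{align}
Here $(j)$ indexes the copies of $V$. The alphabet $\mathcal X_1$ and the channels $P$ and $V_1$ are arbitrary. The model example of \cite{LG} is built on the modulo adder.

When $X$ is independent of $(U,S)$, we have $I(X;Y)\le I(X;Y|U)\le I(U,X;Y)$. Call $V$ \emph{transparent} if
\begin{align}
\max_r I(X;Y)=\max_r I(X;Y|S)\qquad\text{for every }p(s),\label{transp}
\end{align}
and \emph{masking} if
\begin{align}
\max_r I(X;Y|U)=\max_r I(U,X;Y)\qquad\text{for every }p(u,s).\label{mask}
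\end{align}
On a transparent link, knowing the interference does not raise the capacity. On a masking link, every input that maximizes $I(X;Y|U)$ makes the output independent of $U$. The next theorem makes no other assumption on $V$.

\begin{theorem}\label{thm:nec}
If $V$ is neither transparent nor masking, then the sum-rate gap is unbounded over the channels built on $V$.
\end{theorem}
The proof is in Section \ref{app:nec}. The failure of (\ref{mask}) lets the interference deliver $K$ to the receiver at no cost to the signal. The failure of (\ref{transp}) yields a key that the receiver learns only together with the signal, and this key hides $Z$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $V$ satisfy Condition 3, as it does whenever it satisfies Condition 1. The following are equivalent.
\begin{enumerate}
\item[(i)] $\mathcal C=\GI$ for every channel built on $V$.
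\item[(ii)] The sum-rate gap is bounded over the channels built on $V$.
\item[(iii)] $V$ is transparent, or $\max_rI(X;Y|S)=\max_rI(S,X;Y)$ for every $p(s)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). By Theorem \ref{thm:nec}, (ii) implies (\ref{transp}) or (\ref{mask}), and taking $U=S$ gives (iii). It remains to derive (i) from each alternative in (iii).

Suppose that $V$ is transparent, and let $C(p)$ be the common value in (\ref{transp}). Given a code, let $p_{ij}$ be the distribution of the interference in copy $j$ at time $i$. Fano's inequality, with all the interference revealed to Receiver 2, gives
\[
nR_1\le\sum_iI(X_{1i};Y_{1i})+o(n),\qquad nR_2\le\sum_{i,j}C(p_{ij})+o(n).
\]
In $\GI$, let $Q$ be the time index and let $U$ be constant. Given $Q=i$, use independent inputs $X_{(j)}$ with $I(X_{(j)};Y_{(j)})=C(p_{ij})$. Independence gives $I(X^m;Y^m)\ge\sum_jI(X_{(j)};Y_{(j)})$, so both bounds are attained.

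Suppose now that the second alternative holds. We verify Condition 4 for (\ref{built}), with $d$ constant and with the visible label $B^m$. This is a labeling by Lemma \ref{lem:words}, because
\[
I(X_1;Y^m|X^m=x^m)=I(S^m;Y^m|X^m=x^m)-I(S^m;Y^m|X_1,X^m=x^m).
\]
Fix $p(x_1)$, and let $r_j$ maximize $I(X;Y|S)$ when $S$ is distributed as $S_{(j)}$. By hypothesis, $r_j$ gives $I(S;Y)=0$ and maximizes
\[
I(S,X;Y)=H(B)+I(S,X;Y|B).
\]
Because of the term $H(B)$, every label has positive probability under $r_j$. Hence each $r_j(\cdot|b)$ attains $\gamma_j(b)=\max I(S,X;Y|B=b)$. It also gives $I(S;Y|B=b)=0$, since $I(S;Y|B)=I(S;Y)$.

Given any $r(x^m)$, define $r'$ by keeping the distribution of $B^m$ and drawing the $X_{(j)}$ conditionally independently from $r_j(\cdot|B_{(j)})$. Under $r'$ and given $B^m$, the outputs are independent of each other and of $(X_1,S^m)$. This proves (\ref{c4a}), and it gives the equality in
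\[
I_r(S^m,X^m;Y^m)\le H(B^m)+\sum_j\E\,\gamma_j(B_{(j)})=I_{r'}(S^m,X^m;Y^m).
\]
By Lemma \ref{lem:words}, $I(S^m;Y^m|X_1,X^m)$ is the same under $r$ and $r'$. Subtracting it gives (\ref{c4b}). Theorem \ref{thm:cap} now gives (i).
\end{proof}

For example, with binary $S$ and $X$, both the modulo sum $Y=S\oplus X$ and the integer sum $Y=S+X$ satisfy Condition 1. The former is masking. For the latter, with $S$ uniform, the maxima of $I(X;Y)$, $I(X;Y|S)$ and $I(S,X;Y)$ are $1/2$, $1$ and $3/2$. The sum-rate gap over the channels built on the integer adder is therefore unbounded.

\section{Conclusions}\label{sec:concl}
We have extended the upper bound of \cite{LG} to all discrete Z-interference channels, and the capacity theorem of \cite{LG} to two larger classes. For links satisfying Condition 1, or only Condition 3, we have found the exact replacement for Condition 2. On the channels built on such a link, the Han/Kobayashi region is either always the capacity region or is not within any constant of it, and two single-letter identities decide which.

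Theorem \ref{thm:main} classifies links and not individual channels. A particular channel built on a link that fails (iii) may still have $\mathcal C=\GI$, as Example 2 shows. The classification is also incomplete for masking links that violate Condition 3. Example 4 and the channels of Proposition \ref{prop:mixed} are all masking, as one sees by making $A$ uniform and independent, and they behave in opposite ways. Thus Condition 3 cannot simply be deleted from Theorem \ref{thm:main}. The Gaussian channel is outside our finite-alphabet model.

\section{Appendix}

\subsection{Proof of Theorem \ref{thm:outer}}\label{app:outer}
The proof combines the telescoping argument of \cite{KM}, the imaginary output of \cite{LG} and the side information $D^n$ of \cite{EC}. Here the imaginary output follows the labels of the transmitted word.

Fix a labeling, visible if Condition 3 holds, and a representative letter $\bar x(b)$ for each label. Let $X_1^n,X_2^n$ be the independent inputs of a code. By Fano's inequality, $nR_j\le I(X_j^n;Y_j^n)+o(n)$. Let $T_i$ be the output of a fresh copy of $V_2$ with inputs $(X_{1i},\bar x(B_i))$, and define
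\[
U_i=(D^n,Y_1^{i-1},T_{i+1}^n),\qquad Q_i=(i,B_{i+1}^n).
\]
Put $Q_{0i}=Q_i$ if the labeling is visible, and $Q_{0i}=i$ otherwise.

The pair $(U_i,X_{1i})$ is generated from $X_1^n$, $B_{i+1}^n$ and independent noise. It is therefore independent of $X_2^n$ given $B_{i+1}^n$. Choose $i$ uniformly at random and drop the subscript. The resulting variables have the distribution required in the theorem. Write
\[
\alpha=I(X_1;Y_1|U,Q),\qquad\lambda=I(X_1;Y_2|U,Q,X_2).
\]

For $0\le i\le n$, let $a_i=I(X_1^n;Y_1^i,T_{i+1}^n|D^n,B^n)$. By the chain rule and memorylessness,
\begin{align*}
a_i-a_{i-1}&=I(X_{1i};Y_{1i}|U_i,B^n)-I(X_{1i};T_i|U_i,B^n)\\
&=I(X_{1i};Y_{1i}|U_i,Q_i)-I(X_{1i};Y_{2i}|U_i,Q_i,X_{2i}).
\end{align*}
The second equality holds term by term, by the conditional independence just noted and the equivalence of $X_{2i}$ and $\bar x(B_i)$. Hence $a_n-a_0=n(\alpha-\lambda)$.

We have $a_n=I(X_1^n;Y_1^n|D^n)$ and, by Lemma \ref{lem:words}, $a_0=I(X_1^n;Y_2^n|D^n,X_2^n)$. Since $d$ is recoverable, $H(D^n)+a_0=I(X_1^n;Y_2^n|X_2^n)$. It follows that
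\begin{align}
I(X_1^n;Y_1^n)\le H(D^n)+a_n=I(X_1^n;Y_2^n|X_2^n)+n(\alpha-\lambda).\label{key}
\end{align}
Also, since conditioning reduces the entropy of $T_i$,
\begin{align}
a_0=\sum_iI(X_{1i};T_i|T_{i+1}^n,D^n,B^n)\ge\sum_iI(X_{1i};T_i|U_i,B^n)=n\lambda.\label{a0}
\end{align}

As $X_{1i}$ is independent of $X_2^n$,
\begin{align*}
I(X_1^n;Y_1^n)&\le nI(X_1;Y_1|Q)=n\big(\alpha+I(U;Y_1|Q)\big),\\
I(X_1^n;Y_2^n|X_2^n)&\le nI(X_1;Y_2|X_2,Q)=n\big(\lambda+I(U;Y_2|X_2,Q)\big).
\end{align*}
With (\ref{key}), these give (\ref{o1}).

In both cases $Q_{0i}$ is determined by $i$ and $Y_{2,i+1}^n$. Expanding output entropies from the last position therefore gives
\[
I(X_1^n,X_2^n;Y_2^n)\le nI(X_1,X_2;Y_2|Q_0),\qquad I(X_1^n,X_2^n;Y_2^n|D^n)\le nI(X_1,X_2;Y_2|D,Q_0).
\]
By the first of these and (\ref{key}),
\[
I(X_1^n;Y_1^n)+I(X_2^n;Y_2^n)\le n\big(\alpha+I(X_1,X_2;Y_2|Q_0)-\lambda\big).
\]
By the second and (\ref{a0}),
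\[
I(X_2^n;Y_2^n)\le I(X_2^n;Y_2^n|D^n)=I(X_1^n,X_2^n;Y_2^n|D^n)-a_0\le n\big(I(X_1,X_2;Y_2|D,Q_0)-\lambda\big).
\]
Since $\lambda=H(Y_2|U,Q,X_2)-H(Y_2|X_1,X_2)$, these are (\ref{o3}) and (\ref{o2}). Letting $n\to\infty$ completes the proof.

\subsection{Proof of Proposition \ref{prop:mixed}}\label{app:mixed}
Let $N$ be a power of two and let $\F$ have $N^2$ elements. Let $X_1\in\F^2$, and let $Y_1$ be $X_1$ erased with probability $1/2$. There are $N^2+1$ pairwise linearly independent functionals on $\F^2$. Assign a different one, $\ell_{\{b,b'\}}$, to each of the $N(N+1)/2$ unordered pairs from $\{1,\dots,N\}$, with $b=b'$ allowed. Put $S=\ell_{\{B,B'\}}(X_1)$.

Fix a value of $Q$, and write $h=H(X_1|U)$ and $h_{bb'}=H(\ell_{\{b,b'\}}(X_1)|U)$. The right side of (\ref{i3}) is at most
\[
h/2+H(B)+2\log N-\E\,h_{BB'}\le2\log N+\log\sum_b\max_{b'}2^{h/2-h_{bb'}},
\]
where the last step is Jensen's inequality. Any two of the functionals determine $X_1$, so $h_{bb'}<h/2$ for at most one unordered pair. For that pair, $h/2-h_{bb'}\le(h-h_{bb'})/2\le\log N$, and it affects at most two values of $b$. The sum over $b$ is thus at most $3N$. Hence $R_1+R_2\le3\log N+\log3$ on $\GI$.

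Over two uses, let Transmitter 1 repeat one uniform symbol. Let Transmitter 2 choose $B_1,B_2,A_1,A_2$ uniformly and independently, and put $B_1'=B_2$ and $B_2'=B_1$. Both uses then suffer the same interference symbol. The pair (\ref{pair}) with $U$ constant is $(3\log N,4\log N)$ per two uses. The gap is therefore at least $\frac12\log N-\log3$.

\subsection{Proof of Theorem \ref{thm:ex}}\label{app:ex}
Boldface denotes a pair of variables from two channel uses.

\begin{lemma}\label{lem:ex}
The variables $Y_1,K,Z$ of Section \ref{sec:dich} have the following properties.
\begin{enumerate}
\item[(a)] For every $p(u,x_1)$,
\[
\min\Big\{\frac{12k}5,\ I(X_1;Y_1|U)+I(U;K)\Big\}-H(Z|K,U)\le\frac{12k}5-\frac{31k}{5000}.
\]
\item[(b)] Some $p(u,\bm x_1)$ gives
\[
I(\bm X_1;\bm Y_1|U)=\frac{72k}{25},\qquad I(U;\bm Y_1)=I(U;\bm K)=\frac{48k}{25},\qquad H(\bm Z|\bm K,U)=0.
\]
\end{enumerate}
\end{lemma}
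\begin{proof}
We measure information in units of $k$ bits.

(a) Put $h=H(\xi|U)$ and $h_j=H(\xi\,|\,\xi+\F v_j,U)$, and let $t=h_0=H(\xi_1|\xi_2,\xi_3,U)$. We use three times the inequality $H(A|A',G)+H(A'|A,G)\le H(A,A'|G)$. The vectors $v_1,v_2$ span the plane $\xi_2=0$, and $v_3,v_4$ span the plane $\xi_2=\xi_3$. Taking coordinates along these vectors gives
\begin{align*}
h_1+h_2&\le H(\xi|\xi_2,U)=H(\xi_2-\xi_3|\xi_2,U)+t,\\
h_3+h_4&\le H(\xi|\xi_2-\xi_3,U)=H(\xi_2|\xi_2-\xi_3,U)+t.
\end{align*}
The two entropies on the far right add up to at most $H(\xi_2,\xi_3|U)=h-t$. Hence
\[
H(\xi|\Lambda,U)=\frac15\sum_{j=0}^4h_j\le\frac{h+2t}5.
\]
Now $I(X_1;Y_1|U)=4h/5$ and $I(\xi;\Lambda)\le2$. Also $I(U;K)\le I(U;\Lambda)+19/50$ and $I(U;\Lambda)=I(\xi;\Lambda)-h+H(\xi|\Lambda,U)$. Therefore
\[
I(X_1;Y_1|U)+I(U;K)\le\frac{119}{50}+\frac{2t}5.
\]
The event that $v=v_0$ and $K'$ is erased has probability $31/250$, so $H(Z|K,U)\ge31t/250$. The function $\min\{12/5,\,119/50+2t/5\}-31t/250$ is largest at $t=1/20$, where it equals $12/5-31/5000$.

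(b) Let the two inputs be independent and uniform. Let $\pi$ exchange the first two coordinates of $\F^3$, and put
\[
U=\big(\xi^{(2)}-\pi\xi^{(1)},\ \xi'^{(1)},\ \xi'^{(2)}\big).
\]
Given $U$, the vector $\xi^{(1)}$ is uniform, and either unerased output at Receiver 1 determines it. Thus $I(\bm X_1;\bm Y_1|U)=3\cdot24/25$, and $I(U;\bm Y_1)=24/5-72/25=48/25$.

Given $U$, observing $\bm K$ amounts to observing two lines through $\xi^{(1)}$, with directions $v^{(1)}$ and $\pi v^{(2)}$. The map $\pi$ permutes $v_1,\dots,v_4$ and sends $v_0$ to $(0,1,0)$. With probability $4/25$ the two lines coincide. In that event neither draw is $v_0$, so $\bm Z=0$. Otherwise the lines meet only at $\xi^{(1)}$, and $\bm Z$ is again determined. Finally, $I(\bm X_1;\bm K|U)=3-4/25$ and $I(\bm X_1;\bm K)=2(2+19/50)$. Their difference is $I(U;\bm K)=48/25$.
\end{proof}

We state the remaining step in a form that will also serve for Theorem \ref{thm:nec}.

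\begin{lemma}\label{lem:emul}
Keep $\mathcal X_1$ and $V_1$ as above, and let $V_2$ be any channel. Suppose that, for some constant $c$ and all $p(u,x_1)r(x_2)$,
\begin{align}
I(X_2;Y_2|U)\le c-H(Z|K,U),\qquad I(U,X_2;Y_2)\le c+I(U;K)-H(Z|K,U).\label{e1}
\end{align}
Suppose also that the distribution of Lemma \ref{lem:ex}(b), with some independent $\bm X_2$ and some $\delta\ge0$, gives
\begin{align}
I(\bm X_2;\bm Y_2|U)\ge2c-\delta,\qquad I(U;\bm Y_2)\ge I(U;\bm K)-\delta.\label{e2}
\end{align}
Then the sum capacity is at least $c+12k/5-\delta$, and the sum-rate gap is at least $31k/5000-\delta$.
\end{lemma}
\begin{proof}
On $\GI$ we have $R_1\le I(X_1;Y_1|Q)\le12k/5$. Add this to (\ref{i2}), and apply (\ref{e1}) for each value of $Q$ to the result and to (\ref{i3}). This gives
\[
R_1+R_2\le c+\min\Big\{\frac{12k}5,\ I(X_1;Y_1|U,Q)+I(U,Q;K)\Big\}-H(Z|K,U,Q).
\]
By Lemma \ref{lem:ex}(a), applied to $(U,Q)$, the right side is at most $c+12k/5-31k/5000$. By Lemma \ref{lem:ex}(b) and (\ref{e2}), the pair (\ref{pair}) for two uses has sum at least $24k/5+2c-2\delta$.
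\end{proof}

For the channel (\ref{example}),
\begin{align*}
I(X_2;Y_2|U)&=H(X_2+Z|K,U)-H(Z|K,U),\\
I(U,X_2;Y_2)&=I(U;K)+H(X_2+Z|K)-H(Z|K,U).
\end{align*}
So (\ref{e1}) holds with $c=k$, and a uniform $\bm X_2$ gives (\ref{e2}) with $\delta=0$. Every code has $R_1\le12k/5$ and $R_2\le k$, and Lemma \ref{lem:emul} shows that the sum of these bounds is attained. Theorem \ref{thm:ex} follows.

\subsection{Proof of Theorem \ref{thm:nec}}\label{app:nec}
Throughout, the signal inputs to copies of $V$ are independent of the interference and of all variables used to generate it. The first lemma delivers a variable $\Pi$ to the receiver through the interference.

\begin{lemma}\label{lem:public}
Suppose that $V$ is not masking. For every finite alphabet for $\Pi$ and every $\delta>0$, there are a variable $\Omega$ independent of $\Pi$, a channel from $\Pi'=(\Pi,\Omega)$ to the interference $\tilde S$ of finitely many copies of $V$, and a constant $c_1$, with the following properties. Let $\tilde X,\tilde Y$ be the signal inputs and the outputs of these copies. For all distributions of $\Pi$ and $\tilde X$,
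\[
I(\tilde X;\tilde Y|\Pi')\le c_1.
\]
Moreover, one distribution of $\tilde X$ gives equality and $H(\Pi'|\tilde Y)\le\delta$ for every distribution of $\Pi$.
\end{lemma}
\begin{proof}
Choose $p(u,s)$ for which (\ref{mask}) fails. By continuity we may take $p(u)$ rational. After splitting values of $U$, we may take it uniform on $N$ points. Let $r$ attain $\gamma=\max I(X;Y|U)$.

Suppose that under $r$ all the distributions $p(y|u)$ were equal to one distribution $\mu$. The Kuhn--Tucker conditions for the capacity of the channel $X\to(U,Y)$ \cite[Theorem 4.5.1]{Gal} would then give
\[
\frac1N\sum_uD\big(p(\cdot|u,x)\,\|\,\mu\big)\le\gamma\qquad\text{for every }x,
\]
where $D(\cdot\|\cdot)$ is relative entropy. Averaging over any input distribution would give $I(U,X;Y)\le\gamma$, contrary to the choice of $p(u,s)$.

We may therefore identify the values of $U$ with $\mathbb Z_N$ so that those with the same output distribution as $0$ form a nonempty proper cyclic interval. Different shifts of such an interval are different. Hence the list $\big(p(y|U=w+j)\big)_{j\in\mathbb Z_N}$ determines $w$.

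Embed the alphabet of $\Pi$ in $\mathbb Z_N^l$, and let $\Omega$ be uniform on $\mathbb Z_N^l$. For each of the $2l$ coordinates $w$ of $(\Omega,\Omega+\Pi)$ and each $j\in\mathbb Z_N$, use $L$ copies of $V$, with interference drawn conditionally independently from $p(s|U=w+j)$. In every copy $w+j$ is uniform, whatever the distribution of $\Pi$. By memorylessness, $I(\tilde X;\tilde Y|\Pi')\le c_1:=2lNL\gamma$, with equality for inputs i.i.d.\ according to $r$. For these inputs, the empirical output distributions identify every $w$, and hence $\Pi'$, with maximal error probability tending to zero as $L\to\infty$. Fano's inequality finishes the proof.
\end{proof}

The second lemma supplies the key. It uses the random binning construction of secret key agreement \cite{SW,Maurer,AC}. The additional point is that the signal input used must be nearly optimal among all inputs on the block.

\begin{lemma}\label{lem:key}
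Suppose that $V$ is not transparent. For every $k$ and $\delta>0$, there are an integer $m$ and a joint distribution of $(S^m,\Pi_0,Z_0)$, with $Z_0\in\F$ and $|\F|=2^k$, having the following property. Put $O=(\Pi_0,Y^m)$ and $c_0=\max_{r(x^m)}I(X^m;O)$. Then some distribution of $X^m$ gives
\[
I(X^m;O)\ge c_0-\delta,\qquad H(Z_0|O)\ge k-\delta,\qquad H(Z_0|O,X^m)\le\delta.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: choice of a source.} Choose $p(s)$ for which (\ref{transp}) fails. Let $\Theta$ be uniform on $[0,1]$ and independent of $S$. Let $S^{[t]}$ equal $S$ if $\Theta\le t$ and an erasure otherwise. The function
\[
f(t)=\max_rI(X;Y|S^{[t]})=\max_r\big[(1-t)I(X;Y)+tI(X;Y|S)\big]
\]
is continuous and has $f(1)>f(0)$. Fix $t\in(0,1)$ with $C_0:=f(t)>f(0)$. For small $\epsilon>0$, put $J=S^{[t]}$ and $E=(S^{[t]},S^{[t+\epsilon]})$. For every $r$,
\[
I(E,X;Y|J)=I(X;Y|J)+\epsilon I(S;Y|X)=I(X;Y|E)+\epsilon I(S;Y).
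\]
Let $r_\epsilon$ maximize this expression, and let $C_1$ be the maximum. Along some sequence $\epsilon\to0$, the $r_\epsilon$ converge to a maximizer $r_0$ of $I(X;Y|J)$. Since $f(t)>f(0)$, we have $I_{r_0}(X;Y|S)>I_{r_0}(X;Y)$, or equivalently $I_{r_0}(S;Y|X)>I_{r_0}(S;Y)$. For small $\epsilon$ in the sequence it follows that
\[
I_{r_\epsilon}(X;Y|E)\ge C_0+\epsilon\big[I_{r_0}(S;Y|X)-I_{r_\epsilon}(S;Y)\big]>C_0.
\]
Fix such an $\epsilon$ and write $r=r_\epsilon$. Choose $\kappa$ with $C_0<\kappa<I_r(X;Y|E)$, and put $R=\kappa+H(E|J)-C_1$. Under $r$,
\[
H(E|J,X,Y)=H(E|J)-C_1+I(X;Y|J),\qquad H(E|J,Y)=H(E|J)-C_1+I(X;Y|E),
\]
and so
\begin{align}
H(E|J,X,Y)<R<H(E|J,Y).\label{window}
\end{align}

Let $(S^m,E^m)$ be i.i.d.\ copies of $(S,E)$, and let $\ell=\lceil mR\rceil$. Let $\Phi$ be an independent, uniformly random map from the alphabet of $E^m$ to $\{0,1\}^\ell\times\F$. Define
\[
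(F,Z_0)=\Phi(E^m),\qquad\Pi_0=(\Phi,J^m,F),\qquad M=m\big(C_1-H(E|J)\big)+\ell.
\]
Note that $M\ge m\kappa$.

\emph{Step 2: a binning estimate.} Let $(E_i,T_i)$ be independent pairs, independent of $\Phi$, with distributions from a fixed finite family. Put $\iota=-\log p(E^m|T^m)$ and $h=\E\iota=H(E^m|T^m)$. Let $F'$ be $F$ or $(F,Z_0)$, and let $\ell'$ be $\ell$ or $\ell+k$ accordingly. Given $(E^m,T^m)$, the posterior probability $p(F'|\Phi,T^m)$ of the realized bin has mean at most $2^{-\iota}+2^{-\ell'}$ over $\Phi$. By Jensen's inequality,
\[
H(F'|\Phi,T^m)\ge\E\min(\iota,\ell')-\E\log\big(1+2^{-|\iota-\ell'|}\big).
\]
Now $\iota$ is a sum of $m$ independent, uniformly bounded terms. Its variance is $O(m)$, and by Hoeffding's inequality $\Pr[|\iota-h|>\eta m/2]$ is exponentially small for each fixed $\eta>0$. Hence, uniformly over the choice of distributions,
\begin{align}
H(F'|\Phi,T^m)\ge\min(h,\ell')-
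\begin{cases}O(\sqrt m)&\text{always},\\ o(1)&\text{if }|h-\ell'|\ge\eta m.\end{cases}\label{bin}
\end{align}
Trivially, $H(F'|\Phi,T^m)\le\min(h,\ell')$.

\emph{Step 3: arbitrary signal inputs.} For every distribution of $X^m$,
\begin{align}
I(X^m;O)=I(X^m;Y^m|J^m)+H(F|\Phi,J^m,Y^m)-H(F|\Phi,J^m,Y^m,X^m).\label{split}
\end{align}
The middle term is at most $\ell$. We bound the last term by applying (\ref{bin}) for each $x^m$, with $T^m=(J^m,Y^m)$. Put $\eta=(\kappa-C_0)/3$, and let $\mathcal A$ be the set of words with $H(E^m|J^m,Y^m,X^m=x^m)\le\ell-\eta m$. If $X^m$ is supported on $\mathcal A$, then
\begin{align*}
I(X^m;O)&\le I(X^m;Y^m|J^m)+\ell-H(E^m|J^m,Y^m,X^m)+o(1)\\
&=I(E^m,X^m;Y^m|J^m)-mH(E|J)+\ell+o(1)\le M+o(1).
\end{align*}
If $X^m$ is supported outside $\mathcal A$, then for large $m$,
\[
I(X^m;O)\le mC_0+\eta m+O(\sqrt m)\le M-\eta m.
\]
In these bounds we used memorylessness to get $I(E^m,X^m;Y^m|J^m)\le mC_1$ and $I(X^m;Y^m|J^m)\le mC_0$.

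For a general input, let $\theta=\Pr[X^m\notin\mathcal A]$. Conditioning on the indicator of $\mathcal A$ costs at most the binary entropy $h_b(\theta)$. Thus
\[
I(X^m;O)\le M+o(1)+h_b(\theta)-\theta\eta m\le M+o(1)+\log(1+2^{-\eta m}),
\]
which shows that $c_0\le M+o(1)$.

\emph{Step 4: the i.i.d.\ input.} Let $X^m$ be i.i.d.\ according to $r$. By (\ref{window}) and (\ref{bin}),
\begin{gather*}
H(F|\Phi,J^m,Y^m)=\ell-o(1),\qquad H(F,Z_0|\Phi,J^m,Y^m)=\ell+k-o(1),\\
H(F|\Phi,J^m,Y^m,X^m)=mH(E|J,X,Y)-o(1).
\end{gather*}
The first line gives $H(Z_0|O)=k-o(1)$. The second gives $H(E^m|O,X^m)=o(1)$, and hence $H(Z_0|O,X^m)=o(1)$. Substituting in (\ref{split}) gives $I(X^m;O)=M+o(1)$. It remains to take $m$ large.
\end{proof}

We now assemble a channel built on $V$. Keep $\mathcal X_1$ and $V_1$ from Theorem \ref{thm:ex}. The channel $P$ in (\ref{built}) draws $(K,Z)$ from $X_1$ as before. Independently, it draws $(S^m,\Pi_0,Z_0)$ as in Lemma \ref{lem:key}. It then forms
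\[
\Pi=(K,\Pi_0,Z_0+Z)
\]
and draws $\Omega$ and $\tilde S$ as in Lemma \ref{lem:public}, using fresh randomness. Its output is $(S^m,\tilde S)$. Thus $X_2=(X^m,\tilde X)$ and $Y_2=(Y^m,\tilde Y)$. Write $\bar O=(Y^m,\Pi)$, which is the same information as $(K,O,Z_0+Z)$. We verify the hypotheses of Lemma \ref{lem:emul} with $c=c_0+c_1+k$.

Take any $p(u,x_1)r(x_2)$. Given $(\tilde X,\Pi')$, the output $\tilde Y$ is independent of $(U,X^m,Y^m)$. Revealing $\Pi'$ to the receiver therefore gives
\begin{align*}
I(U,X_2;Y_2)&\le I(U,X^m;\bar O)+I(\tilde X;\tilde Y|\Pi')\le I(U,X^m;\bar O)+c_1,\\
I(X_2;Y_2|U)&\le I(X^m;\bar O|U)+I(\tilde X;\tilde Y|\Pi')\le I(X^m;\bar O|U)+c_1.
\end{align*}
Since $(U,K,Z)$ is independent of $(X^m,O,Z_0)$,
\begin{align*}
I(U,X^m;\bar O)&=I(U;K)+I(X^m;O)+I(U,X^m;Z_0+Z|K,O),\\
I(X^m;\bar O|U)&=I(X^m;O)+I(X^m;Z_0+Z|U,K,O).
\end{align*}
Here $I(X^m;O)\le c_0$. The last term in each line is at most
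\[
k-H(Z_0+Z|U,K,X^m,O,Z_0)=k-H(Z|K,U).
\]
This proves (\ref{e1}).

For (\ref{e2}), use the distribution of Lemma \ref{lem:ex}(b). In each of the two channel uses, draw $X^m$ and $\tilde X$ from the distributions supplied by Lemmas \ref{lem:key} and \ref{lem:public}, all independently. Then $H(\bm\Pi'|\bm Y_2)\le2\delta$, so
\[
I(U;\bm Y_2)\ge I(U;\bm\Pi')-2\delta\ge I(U;\bm K)-2\delta.
\]
Given $\bm\Pi'$, the pair $(\tilde{\bm X},\tilde{\bm Y})$ is independent of $(U,\bm X^m,\bm Y^m)$. Also, $\bm Z$ is a function of $(U,\bm K)$. Hence
\begin{align*}
I(\bm X_2;\bm Y_2|U)&\ge I(\bm X_2;\bm Y_2,\bm\Pi'|U)-2\delta\\
&=I(\bm X^m;\bar{\bm O}|U)+2c_1-2\delta\\
&=2\big[I(X^m;O)+H(Z_0|O)-H(Z_0|O,X^m)\big]+2c_1-2\delta\\
&\ge2c-8\delta.
\end{align*}
By Lemma \ref{lem:emul}, the sum-rate gap is at least $31k/5000-8\delta$. Since $k$ and $\delta$ are arbitrary, Theorem \ref{thm:nec} follows.

\begin{thebibliography}{99}
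\bibitem{CE} M. H. M. Costa and A. El Gamal. The capacity region of the discrete memoryless interference channel with strong interference. \emph{IEEE Trans. Inf. Theory}, 33(5), 1987.
\bibitem{EC} A. El Gamal and M. H. M. Costa. The capacity region of a class of deterministic interference channels. \emph{IEEE Trans. Inf. Theory}, 28(2), 1982.
\bibitem{Benzel} R. Benzel. The capacity region of a class of discrete additive degraded interference channels. \emph{IEEE Trans. Inf. Theory}, 25(2), 1979.
\bibitem{LU} N. Liu and S. Ulukus. The capacity region of a class of discrete degraded interference channels. \emph{IEEE Trans. Inf. Theory}, 54(9), 2008.
\bibitem{CM} H.-F. Chong and M. Motani. The capacity region of a class of semideterministic interference channels. \emph{IEEE Trans. Inf. Theory}, 55(2), 2009.
\bibitem{GNZ} A. Gohari, C. Nair and J. Zhao. On the capacity region of some classes of interference channels. In \emph{Proc. IEEE ISIT}, 2024.
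\bibitem{HK} T. S. Han and K. Kobayashi. A new achievable rate region for the interference channel. \emph{IEEE Trans. Inf. Theory}, 27(1), 1981.
\bibitem{CMGE} H.-F. Chong, M. Motani, H. K. Garg and H. El Gamal. On the Han--Kobayashi region for the interference channel. \emph{IEEE Trans. Inf. Theory}, 54(7), 2008.
\bibitem{TT} E. Telatar and D. Tse. Bounds on the capacity region of a class of interference channels. In \emph{Proc. IEEE ISIT}, 2007.
\bibitem{GN} A. Gohari and C. Nair. Outer bounds for multiuser settings: the auxiliary receiver approach. \emph{IEEE Trans. Inf. Theory}, 68(2), 2022.
\bibitem{NXY} C. Nair, L. Xia and M. Yazdanpanah. Sub-optimality of the Han--Kobayashi achievable region for interference channels. arXiv:1502.02589, 2015.
\bibitem{Wyd} R. Wydaeghe. The uncomputability of Gaussian network capacity. arXiv:2612.51166.
\bibitem{LG} N. Liu and A. Goldsmith. Capacity regions and bounds for a class of Z-interference channels. arXiv:0808.0876, 2008.
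\bibitem{KM} J. K\"orner and K. Marton. Images of a set via two channels and their role in multi-user communication. \emph{IEEE Trans. Inf. Theory}, 23(6), 1977.
\bibitem{NY} C. Nair and M. Yazdanpanah. Sub-optimality of superposition coding region for three receiver broadcast channel with two degraded message sets. In \emph{Proc. IEEE ISIT}, 2017.
\bibitem{Gal} R. G. Gallager. \emph{Information Theory and Reliable Communication}. Wiley, 1968.
\bibitem{SW} D. Slepian and J. K. Wolf. Noiseless coding of correlated information sources. \emph{IEEE Trans. Inf. Theory}, 19(4), 1973.
\bibitem{Maurer} U. M. Maurer. Secret key agreement by public discussion from common information. \emph{IEEE Trans. Inf. Theory}, 39(3), 1993.
\bibitem{AC} R. Ahlswede and I. Csisz\'ar. Common randomness in information theory and cryptography, Part I: Secret sharing. \emph{IEEE Trans. Inf. Theory}, 39(4), 1993.
\end{thebibliography}

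\end{document}
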